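\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\su}{\mathfrak{su}(1,1)}
\newcommand{\slt}{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Recoupling Schemes of $\su$\\ and the Classification of Integrable Heisenberg Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second-order symmetries $\sum J_{ij}Q^{(ij)}$ of the generic superintegrable system on the sphere that admit a complete commuting family are classified. The result holds in every dimension and for all values of the parameters, with no bound on the order of the commuting operators. The same list classifies the classical isotropic Heisenberg magnets that are integrable by rational functions, for any number of spins of any lengths. Every such system is obtained by successive coupling from Gaudin Hamiltonians and from one exceptional model of four spins, which has a fourth-order integral. As consequences, classical Heisenberg chains and lattices are shown not to be integrable in this sense, and Manakov's condition is shown to be necessary for rational integrability of diagonal Euler equations on $\mathfrak{so}(n)$, $n\ge5$, with distinct coefficients.
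\end{abstract}

\section{Introduction}

The special functions attached to a tensor product of $\su$ representations come from choices of commuting operators. A coupling scheme is such a choice, and Racah polynomials record how two schemes differ. In this work, we ask which choices exist. The setting is the generic superintegrable system
\begin{gather}\label{gen}
H=-\Delta_{S^{n-1}}+\sum_{i=1}^n\frac{a_i}{s_i^2},\qquad s_1^2+\dots+s_n^2=1.
\end{gather}
Up to normalization, $H$ is the total Casimir operator of $n$ copies of $\su$, and it commutes with the intermediate Casimir operators
\begin{gather*}
Q^{(ij)}=-\frac14\big(s_i\partial_{s_j}-s_j\partial_{s_i}\big)^2+\frac{a_is_j^2}{4s_i^2}+\frac{a_js_i^2}{4s_j^2}+\frac{a_i+a_j-1}{4}.
\end{gather*}

For $n=4$, Post \cite{Post} identified the overlaps between two coupling schemes with bivariate Racah polynomials and described the algebra ${\rm QR}(9)$ generated by the $Q^{(ij)}$. Both results have since been extended to all $n$ \cite{DGVV,Iliev}. The complete commuting families made entirely of second-order operators are also known. They correspond to the separable coordinates of Kalnins and Miller \cite{KM}, that is, to the Gaudin Hamiltonians \cite{Gaudin} and their limits \cite{AFV,Kuz,SV}. These results leave open whether a second-order symmetry can be completed by operators of higher order.

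In this paper, we answer that question. A \emph{coupling} is a family of complex numbers $J_{ij}=J_{ji}$, $i\ne j$. It defines an operator and a classical Heisenberg Hamiltonian,
\begin{gather*}
Q_J=\sum_{i<j}J_{ij}Q^{(ij)},\qquad H_J=\sum_{i<j}J_{ij}\,p_i\cdot p_j,
\end{gather*}
where the spins $p_i\in\C^3$ have the Poisson brackets of independent angular momenta. We call $J$ a \emph{Gaudin coupling} if
\begin{gather}\label{gaudin}
J_{ij}=\frac{h_i-h_j}{z_i-z_j}
\end{gather}
for some numbers $h_i$ and distinct $z_i$. Every coupling of two spins has this form. A coupling of four spins is \emph{exceptional} if, after renumbering, $J_{23}$, $J_{31}$, $J_{12}$ are distinct and one of the following holds for all $\{i,j,k\}=\{1,2,3\}$:
\begin{gather}\label{exc}
J_{i4}=J_{jk}\quad\text{(type I)},\qquad J_{i4}=\tfrac12(J_{ij}+J_{ik})\quad\text{(type II with centre $4$)}.
\end{gather}
Two Hamiltonians $H_J$ and $H_{J'}$ on disjoint sets of spins are combined by \emph{substitution}: one spin of $H_J$ is replaced by the total spin of the second system, and $H_{J'}$ is added. Let $\cJ$ be the class of couplings obtained from Gaudin and exceptional couplings by repeated substitution. Using only two-spin couplings gives the usual coupling schemes.

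\begin{theorem}\label{main}
Let $J$ be a coupling of $n\ge2$ spins, and fix any complex numbers $a_1,\dots,a_n$ and $c_1,\dots,c_n$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $Q_J$ commutes with $n$ mutually commuting differential operators in $s_1,\dots,s_n$ that have rational coefficients and functionally independent principal symbols.
\item[\rm(ii)] $H_J$ has $n$ functionally independent rational first integrals in involution on the product of the spheres $p_i\cdot p_i=c_i$.
\item[\rm(iii)] $J\in\cJ$.
\end{enumerate}
In that case the operators in {\rm(i)} can be chosen to be $\sum s_i^2$ and $n-1$ symmetries of \eqref{gen}. Each exceptional block contributes one symmetry of order four, and the others have order two.
\end{theorem}

The closest earlier results assume more about the integrals or the solutions. Steinigeweg and Schmidt \cite{SS} classified the magnets with $J_{ij}\in\{0,1\}$ that have a complete set of integrals of Heisenberg form. For the related Euler equations on $\mathfrak{so}(n)$, condition \eqref{gaudin} is due to Manakov \cite{Manakov}. Under nondegeneracy hypotheses, Adler and van Moerbeke \cite{AvM} ($n=4$) and Haine \cite{Haine} proved it necessary for algebraic integrability, which requires the solutions to be single-valued in complex time. Veselov \cite{Veselov} gave necessary conditions for an additional integral on $\mathfrak{so}(4)$. For spins of length zero, type~I is the familiar pair of uncoupled Euler tops. We are not aware of an earlier appearance of its integral for arbitrary spins.

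Our proof borrows three ideas. Linearizing along the elliptic solutions of an $\mathfrak{so}(3)$ subsystem is Haine's method. The passage from integrability to monodromy is due to Ziglin \cite{Ziglin} and, at higher order, to Morales-Ruiz, Ramis and Sim\'o \cite{MRS}. The braid action on triples of reflections is standard in the theory of the sixth Painlev\'e equation \cite{DM}.

The paper is arranged as follows. Section~\ref{s2} reduces (i) and (ii) to a condition on monodromy that is free of the parameters. Section~\ref{s3} treats four copies of $\su$, and Section~\ref{s4} passes to any number of copies. Section~\ref{s5} gives applications and Section~\ref{s6} some open questions.

\section{Background}\label{s2}

\subsection{Products of $\su$ and the Euler equations}

Call a function on a smooth irreducible Poisson variety \emph{integrable} if, at a generic point, the common kernel of the differentials of its rational first integrals is an isotropic subspace of the tangent space to the symplectic leaf. This includes Liouville integrability. On a symplectic variety of dimension $2n$, the common kernel of $r$ independent differentials $df_k$ is isotropic exactly when the matrix $\{f_k,f_l\}$ has rank at most $2r-2n$.

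Let $\pi_i$ be the momentum conjugate to $s_i$, and put
\begin{gather*}
M_{ij}=s_i\pi_j-s_j\pi_i,\qquad K_J=\sum_{i<j}J_{ij}M_{ij}^2 .
\end{gather*}
The functions $s\cdot s$, $s\cdot\pi$, $\pi\cdot\pi$ are the moment map of the diagonal action of ${\rm SL}_2$. Where $s$ and $\pi$ are linearly independent, the quotient is the smooth Poisson variety $\cC_n$ of skew matrices $M$ of rank two. After a rescaling of time, the flow of $K_J$ on $\cC_n$ is given by the Euler equations
\begin{gather}\label{euler}
\dot M_{ij}=\sum_{k\ne i,j}(J_{ik}-J_{kj})M_{ik}M_{kj}.
\end{gather}

\begin{lemma}\label{reduce}
If {\rm(i)} or {\rm(ii)} holds, then $K_J$ is integrable on $\cC_n$.
\end{lemma}

\begin{proof}
We first show that $K_J$ is integrable on $T^*\C^n$. In case (i), take principal symbols. In case (ii), identify $\C^3$ with $\slt$. The functions $s_i^2$, $s_i\pi_i$, $\pi_i^2+a_i/s_i^2$, with $a_i$ a fixed multiple of $c_i$, define a generically finite Poisson map to the $i$th sphere. It pulls $H_J$ back to a nonzero multiple of
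\begin{gather*}
\sum_{i<j}J_{ij}\big(M_{ij}^2+a_is_j^2/s_i^2+a_js_i^2/s_j^2\big).
\end{gather*}
The leading terms in $\pi$ of functions in involution are in involution. By Ziglin's lemma, the field $\cF$ generated by the $n$ integrals contains $n$ elements with independent leading terms. Indeed, complete a transcendence basis of the field of leading terms by some of the coordinates. These coordinates are algebraically independent over $\cF$, as the leading part of any relation shows, so there are at most $n$ of them.

Now let $\cF$ be the field of all rational integrals of $K_J$ on $T^*\C^n$. It is stable under ${\rm SL}_2$ and contains the moment map. By Rosenlicht's theorem \cite{Ros}, rational invariants separate generic orbits. Applied to a model of $\cF$, this shows that the common kernel for the invariant integrals is the common kernel for $\cF$ plus the tangent space to the orbit. Its image in $\cC_n$ is therefore the image of an isotropic subspace tangent to a level of the moment map. This image is isotropic in the reduced space.
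\end{proof}

\subsection{Integrability and holonomy}

Let $\Gamma$ be a smooth connected algebraic curve to which a Hamiltonian vector field is tangent and on which it does not vanish. A loop in $\Gamma$ based at a point $o$ determines a path in complex time. The flow along this path is a germ of Poisson automorphism fixing $o$. These germs form the \emph{holonomy group} of $\Gamma$, and their linear parts form the monodromy group of the variational equation. A group is \emph{virtually abelian} if it has an abelian subgroup of finite index. The next lemma is a Poisson version of the theorem of \cite{MRS}.

\begin{lemma}\label{hol}
The holonomy groups of an integrable function are virtually abelian.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the group of formal automorphisms at $o$ that preserve the Poisson structure and every rational integral. It contains the holonomy group. It is defined by polynomial conditions on jets, so it is the inverse limit of its images $\mathcal G_k$ in the groups of $k$-jets, and these are algebraic groups. The kernel of $\mathcal G_k\to\mathcal G_1$ is unipotent and hence connected. The preimage of the identity component of $\mathcal G_1$ therefore has finite index in $\mathcal G$ and maps into the identity component of every $\mathcal G_k$. It suffices to show that the Lie algebra of $\mathcal G$ is abelian.

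Let $\xi$, $\eta$ be formal vector fields in this Lie algebra, and work over the field of fractions of the formal power series. Both fields annihilate all integrals. So they are tangent to the leaves and $\omega(\xi,\eta)=0$, where $\omega$ is the leafwise symplectic form. Both preserve $\omega$, so Cartan's formula gives $i_{[\xi,\eta]}\omega=d\,i_\xi i_\eta\omega=0$.
\end{proof}

We say that $J$ has \emph{property} (M) if all holonomy groups of \eqref{euler} on $\cC_n$ are virtually abelian. Each of (i) and (ii) implies (M). Property (M) passes to any subset of the spins, because the matrices supported on that subset form an invariant submanifold. We shall prove that (M) implies (iii).

\section{Four copies of $\su$ and the exceptional couplings}\label{s3}

In this section $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and unmarked sums run over these permutations. We put
\begin{gather*}
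I_i=J_{jk},\qquad w_i=J_{i4},\qquad \delta_i=I_k-I_j .
\end{gather*}

\subsection{The fourth-order integral}

Let $\mathcal U_n=U(\slt)^{\otimes n}$. A \emph{complete family} for $J$ is a set of $n-1$ commuting elements of $\mathcal U_n$ that commute with the diagonal $\slt$ and with $H_J$, and whose top-degree polynomials are functionally independent on every product of spheres. By taking leading terms, it is enough to check independence when all $c_i=0$.

\begin{proposition}\label{quartic}
An exceptional coupling has a complete family consisting of the total Casimir operator, $H_J$ and an element of degree four.
\end{proposition}

\begin{proof}
For type I, let $S_0=p_1+p_2+p_3+p_4$ and $S_i=p_j+p_k-p_i-p_4$. Then $H_J$ differs from $\frac14\sum I_i\,S_i\cdot S_i$ by a combination of $S_0\cdot S_0$ and the $c_l$. After a rescaling of time, the latter Hamiltonian generates the flow
\begin{gather*}
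\dot S_0=0,\qquad \dot S_i=I_i\,S_0\times S_i+\delta_i\,S_j\times S_k .
\end{gather*}
With $D=S_1\cdot(S_2\times S_3)$ and $D_i=S_0\cdot(S_j\times S_k)$, we get
\begin{gather*}
\tfrac{d}{dt}(S_i\cdot S_i)=2\delta_iD,\qquad \tfrac{d}{dt}(S_0\cdot S_i)=\delta_iD_i .
\end{gather*}
Cramer's rule gives $DS_0=\sum D_iS_i$. Hence
\begin{gather}\label{F}
F=\sum\frac{(S_0\cdot S_i)^2}{\delta_i}-\frac{(S_0\cdot S_0)(S_1\cdot S_1)}{\delta_1}
\end{gather}
is a first integral.

Now symmetrize these polynomials in $\mathcal U_4$. The commutator $[H_J,F]$ is odd under the principal anti-automorphism, and its part of degree five vanishes. It is thus a symmetrized invariant of degree three, that is, a combination of $D,D_1,D_2,D_3$. The Klein four-group of permutations of the spins fixes $H_J$, $F$ and $D$, and acts on the $D_i$ by nontrivial characters. So $[H_J,F]$ is a multiple of $D$. In the same way $[H_J,S_1\cdot S_1]$ is a nonzero multiple of $D$. Adding a multiple of $S_1\cdot S_1$ to $F$ therefore gives an element commuting with $H_J$.

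For independence take all $c_l=0$, so that $p_l\cdot p_m$ is proportional to $M_{lm}^2$, and restrict to $S_0\cdot S_0=0$. In the variables $X_i=M_{jk}+M_{i4}$ and $Y_i=M_{jk}-M_{i4}$, this locus is the product of the cones $X\cdot X=0$ and $Y\cdot Y=0$. On it, $H_J$ is proportional to $\sum I_i(X_i^2+Y_i^2)$ and $F$ to the nonconstant function $\sum X_i^2Y_i^2/\delta_i$. The scaling $(X,Y)\mapsto(\lambda X,Y/\lambda)$ preserves $F$ but not $H_J$. So they are independent on this locus, and $S_0\cdot S_0$, $H_J$, $F$ are independent.

Finally, the diagonal invariants of four spins form the Hamiltonian reduction of five spins with $p_0+\dots+p_4=0$, both classically and in $\mathcal U_4$. The five spins may therefore be permuted. Write the type~I Hamiltonian on $p_1,p_2,p_3,p_0$ and eliminate $p_0$. The resulting couplings are $J_{jk}=I_i-I_j-I_k$ and $J_{i4}=-I_i$, which is the general coupling of type~II. The locus used above is the one where all five spins are null, so independence carries over.
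\end{proof}

\subsection{Three spins and a small fourth spin}

Define
\begin{gather*}
\tau=\sum I_iw_i\,(I_j+w_j-I_k-w_k),\qquad V(I)=\sum I_i^2(I_j-I_k)=(I_1-I_2)(I_1-I_3)(I_2-I_3).
\end{gather*}
The cubic $\tau$ is unchanged by the Klein group and by adding a constant to all couplings. Other permutations change at most its sign. We call four spins \emph{flat} if $\tau=0$, and three spins \emph{scalene} if their three couplings are distinct. Expansion shows that
\begin{gather}\label{iso}
\tau=(w_2-w_3)(I_1-I_2)(w_1-I_2)\qquad\text{if } I_2=I_3 .
\end{gather}

If $\{1,2,3\}$ is scalene, its couplings are the slopes of the sides of the triangle with vertices $P_i=(-I_i,I_jI_k)$. This triangle is unique up to translation and dilation. The determinant of the three lines through $P_i$ of slope $w_i$ is $\sum(I_jI_k+I_iw_i)(w_j-w_k)=\tau$. Thus \emph{the four spins are flat exactly when these three lines have a common point in the projective plane}. For an edge $pq$ of a scalene triple $\{p,q,r\}$ and a fourth spin $u$, put
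\begin{gather*}
\mu_{pq}(u)^2=\frac{(J_{pq}-J_{pu})(J_{pq}-J_{qu})}{(J_{pq}-J_{pr})(J_{pq}-J_{qr})}.
\end{gather*}
Writing $\mu_{ij}=\mu_{ij}(4)$, another expansion gives
\begin{gather}\label{summu}
\mu_{12}^2+\mu_{23}^2+\mu_{31}^2=1+\kappa,\qquad \kappa=\tau/V(I).
\end{gather}

Set $m_i=M_{jk}$ and $y_i=M_{i4}$, and let $I$ and $w$ act as diagonal matrices. Then $\cC_4$ is given by $m\cdot y=0$, and \eqref{euler} reads
\begin{gather}\label{so4}
\dot m=m\times Im+y\times wy,\qquad \dot y=y\times Im+m\times wy .
\end{gather}
Let $\{1,2,3\}$ be scalene. For distinct $e_1,e_2,e_3$ there is an affine elliptic integral curve
\begin{gather*}
\Gamma_e\colon\quad y=0,\qquad m_i^2=\delta_i(x-e_i),\qquad \dot x=2m_1m_2m_3 .
\end{gather*}
In the variables $f_i=y_i/m_i$, the variational equation for $y$ along $\Gamma_e$ is the Fuchsian system
\begin{gather}\label{okubo}
(x-e_i)\frac{df_i}{dx}=(Af)_i,\qquad A_{ii}=-\frac12,\quad A_{ij}=\frac{I_k-w_j}{2\delta_i},\quad A_{ik}=\frac{w_k-I_j}{2\delta_i}.
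\end{gather}
The row vector $\delta$ satisfies $\delta A=-\delta$, and $A_{ij}A_{ji}=\mu_{ij}^2/4$. From $\tr A$, $\tr A^2$ and \eqref{summu}, the eigenvalues of $A$ are
\begin{gather}\label{eig}
-1,\qquad \nu/2,\qquad -(\nu+1)/2,\qquad\text{where } \nu(\nu+1)=\kappa .
\end{gather}
The quantity $m\cdot y=\sum\delta_i(x-e_i)f_i$ is constant on solutions. Let $E$ be the two-dimensional space of solutions on which it vanishes. The monodromy is trivial on the quotient by $E$.

Around $e_i$ the monodromy on $E$ is a reflection $r_i$, with eigenvalues $\pm1$. For a standard system of loops, $r_1r_2r_3$ has eigenvalues $e^{\pi\mathrm i\nu}$ and $-e^{-\pi\mathrm i\nu}$. When $e_i$ and $e_j$ merge, the residue at the merged point has eigenvalues $0$ and $(-1\pm\mu_{ij})/2$. Hence, along a fixed small circle around both points,
\begin{gather}\label{merge}
\text{the eigenvalues of the monodromy on $E$ tend to } -e^{\pm\pi\mathrm i\mu_{ij}}\text{ as }e_i\to e_j .
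\end{gather}

\begin{lemma}\label{kappa}
Assume {\rm(M)}, and let $\{1,2,3\}$ be scalene. Then $\kappa=0$, or $\kappa$ is real and $\kappa\ge2$, or $J$ is of type~{\rm II} with centre $4$.
\end{lemma}

\begin{proof}
This is clear if $\nu\in\Z$, so suppose $\nu\notin\Z$. The group generated by the $r_i$ contains the monodromy along $\Gamma_e$ with finite index, so it is virtually abelian. Put $t_{ij}=\tr r_ir_j$. Regard the $r_i$ as unit vectors in $\slt$. Their Gram determinant gives
\begin{gather}\label{fricke}
t_{12}^2+t_{23}^2+t_{31}^2-t_{12}t_{23}t_{31}=4+(\tr r_1r_2r_3)^2=4\cos^2\pi\nu\ne4 .
\end{gather}
So the $r_i$ are linearly independent, and the group is irreducible. Its image in ${\rm PGL}_2={\rm SO}_3$ is then finite or normalizes a torus. In the first case all $t_{ij}$ lie in $2\cos\pi\mathbb Q$. In the second, one $r_i$ is the axis of the torus and the other two are orthogonal to it. Then two traces vanish and \eqref{fricke} determines the third up to sign.

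Thus the traces take countably many values. They depend analytically on $e$, so they are constant. In particular they are unchanged when $e_1$ and $e_2$ make a full turn around each other. A half turn replaces $(r_1,r_2)$ by $(r_1r_2r_1,r_1)$, and $r_1r_2r_1=t_{12}r_1-r_2$. Hence
\begin{gather*}
\begin{pmatrix}t_{12}&-1\\1&0\end{pmatrix}^{2}\begin{pmatrix}t_{31}\\t_{23}\end{pmatrix}=\begin{pmatrix}t_{31}\\t_{23}\end{pmatrix}.
\end{gather*}
If this vector is nonzero, then $t_{12}=\pm2$ and $t_{31}=t_{12}t_{23}/2$, contradicting \eqref{fricke}. So $t_{31}=t_{23}=0$. Turning $e_2$ and $e_3$ gives $t_{12}=0$ as well.

The $r_i$ now anticommute, $r_1r_2r_3$ is scalar, and $2\nu+1$ is an even integer. By \eqref{merge}, each $2\mu_{ij}$ is an odd integer. So \eqref{summu} gives
\begin{gather*}
(2\nu+1)^2=4\kappa+1=4\textstyle\sum\mu_{ij}^2-3\equiv0\pmod 8 .
\end{gather*}
Either $\kappa\ge15/4$ or $\nu=-1/2$. In the latter case the eigenvalues \eqref{eig} are $-1,-\frac14,-\frac14$. They are nonresonant and the monodromy at infinity is scalar on $E$, so $A+\frac14$ has rank one. Its rows are then proportional to $\delta$. Comparing the entries $ii$ and $ij$ gives $I_k-w_j=-\delta_j/2$, that is, $w_j=\frac12(I_k+I_i)$. This is type~II.
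\end{proof}

\subsection{The self-dual solutions}

We combine the information from the four triples with one more family of solutions. The following observation is used twice.

\begin{lemma}\label{imag}
Consider $\dot Z=[B,Z]$, with $B,Z\in\slt$, on a punctured compact Riemann surface. Suppose that $B\,dt$ has only simple poles, at the punctures, and that all eigenvalues of the residues have real part zero. If the monodromy is virtually abelian, then all values of $B$ are proportional.
\end{lemma}

\begin{proof}
The identity component of the Zariski closure of the monodromy is abelian, so it fixes a nonzero solution $Z$. This solution is single-valued on a finite cover, and it grows at most like a power of the logarithm at the punctures. It is therefore constant, and all values of $B$ commute with it.
\end{proof}

\begin{proposition}\label{four}
Four spins with property {\rm(M)} are flat or exceptional.
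\end{proposition}

\begin{proof}
Suppose that $\tau\ne0$ and that $J$ is not of type~II. Put
\begin{gather*}
\alpha=\tfrac12(I+w),\qquad \beta=\tfrac12(I-w),\qquad R=\sum\beta_i^2(\alpha_j-\alpha_k).
\end{gather*}
The Klein group carries $\{1,2,3\}$ to the four triples. Their couplings are $\alpha+\epsilon\beta$, where $\epsilon$ runs over the diagonal sign matrices of determinant one. Expanding gives
\begin{gather*}
\tau=2V(\alpha)-2R,\qquad \sum_\epsilon V(\alpha+\epsilon\beta)=4V(\alpha)+4R=8V(\alpha)-2\tau .
\end{gather*}
By Lemma~\ref{kappa}, each $V(\alpha+\epsilon\beta)/\tau$ lies in $[0,\frac12]$; it is zero if the triple is not scalene. Hence $V(\alpha)/\tau\in[\frac14,\frac12]$. The $\alpha_i$ are therefore distinct, and
\begin{gather}\label{rho}
\rho^2:=\sum\frac{\beta_i^2}{(\alpha_i-\alpha_j)(\alpha_i-\alpha_k)}=\frac{R}{V(\alpha)}=1-\frac{\tau}{2V(\alpha)}\in[-1,0].
\end{gather}

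In the variables $X=m+y$ and $Y=m-y$, the variety $\cC_4$ is $X\cdot X=Y\cdot Y$, and \eqref{so4} becomes
\begin{gather*}
\dot X=X\times(\alpha X+\beta Y),\qquad \dot Y=Y\times(\alpha Y+\beta X).
\end{gather*}
Consider the elliptic integral curve $Y=0$, $X\cdot X=0$, $X\cdot\alpha X=1$. At each of its four points at infinity, $X$ has a simple pole in $t$, with residue $X^0$ satisfying $(X^0_i)^2=-1/((\alpha_i-\alpha_j)(\alpha_i-\alpha_k))$. The variational equation $\dot Y=Y\times\beta X$ thus has exponents $0,\pm\rho$. By \eqref{rho} and Lemma~\ref{imag}, all vectors $\beta X$ are proportional. The curve spans $\C^3$, so at most one $\beta_i$ is nonzero.

Suppose that $\beta=(\beta_1,0,0)$ with $\beta_1\ne0$. For small $\eta\ne0$, the equations
\begin{gather*}
Y=(\eta,0,0),\qquad X\cdot X=\eta^2,\qquad X\cdot\alpha X+2\beta_1\eta X_1=1
\end{gather*}
define another smooth integral curve, with the same residues $X^0$. Its variational equation contains
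\begin{gather*}
\dot Y_2=\big((\alpha_1-\alpha_3)\eta+\beta_1X_1\big)Y_3,\qquad \dot Y_3=-\big((\alpha_1-\alpha_2)\eta+\beta_1X_1\big)Y_2 ,
\end{gather*}
with exponents $\pm\rho$. By Lemma~\ref{imag}, the values of this coefficient matrix are proportional. Since $X_1$ is not constant, $\alpha_2=\alpha_3$, which is impossible. Hence $\beta=0$, and $J$ is of type~I.
\end{proof}

\section{Any number of copies of $\su$}\label{s4}

\subsection{An obstruction for five spins}

Conditions on four spins at a time are not sufficient. The remaining obstruction lies in the nonlinear part of the holonomy.

\begin{lemma}\label{five}
Let five spins $1,2,3,u,u'$ have property {\rm(M)}. Suppose that
\begin{enumerate}
\item[\rm(a)] $\{1,2,3\}$ is scalene, with triangle $P_1P_2P_3$;
\item[\rm(b)] $\{1,2,3,u\}$ and $\{1,2,3,u'\}$ are flat, and the corresponding common points $P=(z,h)$ and $P'=(z',h')$ are finite and different from the vertices;
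\item[\rm(c)] $P$ lies on the line $P_1P_2$;
\item[\rm(d)] for some edge $pq$ of the triangle, $\mu_{pq}(u')+k\mu_{pq}(u)\notin\mathbb Q$ for $k=0,\pm1$.
\end{enumerate}
Then $h-h'=J_{uu'}(z-z')$.
\end{lemma}

\begin{proof}
Write $P_i=(z_i,h_i)$ with $z_i=-I_i$, so that $\delta_1=z_2-z_3$ and cyclically. The lines through the vertices are not vertical, so $z$ and $z'$ differ from all $z_i$. Put $y_i=M_{iu}$, $y_i'=M_{iu'}$ and $N=M_{uu'}$. On $\cC_5$ we have $y\times y'=Nm$. Define
\begin{gather*}
G=\sum_{i=1}^3\frac{y_i^2}{z-z_i},\qquad G'=\sum_{i=1}^3\frac{y_i'^2}{z'-z_i}.
\end{gather*}
The quotient $(J_{ik}-J_{ku})/(z_i-z)$ is a second divided difference, so it is symmetric in $i$ and $k$. Hence \eqref{euler} gives
\begin{gather}\label{Gdot}
\dot G=2N\sum_{i=1}^3\frac{J_{uu'}-J_{iu'}}{z-z_i}\,y_iy_i' .
\end{gather}
Let $E$ and $E'$ be the solution spaces of the variational equations for $y$ and $y'$ along $\Gamma_e$. The form $G$ is constant on each solution in $E$, and likewise $G'$ on $E'$. Fix a pole $t=0$ of $m$, with residue $m^0$. Let $B(y,y')$ be the residue there of the right side of \eqref{Gdot}. This is a biquadratic form on $E\times E'$.

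\emph{Step 1: computing $B$.} Since $\kappa=0$, the eigenvalues \eqref{eig} are $-1,0,-\frac12$. The exponent $-1$ does not occur in $E$, because its eigenvector is not annihilated by $\delta$. As $x$ has a double pole in $t$, the space $E$ has a basis
\begin{gather*}
y^{\rm r}_i=m_i^0\,g(z_i)+O(t),\qquad y^{\rm s}_i=m_i^0\,f(z_i)\,t^{-1}+O(1)
\end{gather*}
of solutions meromorphic at $t=0$. Here $(g(z_i))$ and $(f(z_i))$ are eigenvectors of $A$ for $-\frac12$ and $0$. They are annihilated by $\delta$, so $g$ and $f$ may be taken to be linearly independent polynomials of degree at most one.

The numbers $(m_i^0)^2$ are proportional to $\delta_i$. Partial fractions therefore give
\begin{gather}\label{pf}
\sum_{i=1}^3\frac{(m_i^0)^2\varphi(z_i)}{z-z_i}=\gamma\,\varphi(z)\qquad\text{for }\deg\varphi\le2,
\end{gather}
with $\gamma\ne0$ independent of $\varphi$. Since $G(y^{\rm s})$ has no pole, $f(z)=0$. Hence $g(z)\ne0$ and $G(y^{\rm r})\ne0$. The same holds with primes. In particular $G'(y'^{\rm r})\ne0$, and we may normalize the residue of $y_i'^{\rm s}$ to be $m_i^0(z_i-z')$.

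By (c) we have $A_{12}=A_{21}=0$. The first two rows of $A+\frac12$ then annihilate the vector $(z_i-z_3)$, and so does the third because $\delta A=-\delta$. We may thus take $g(\zeta)=\zeta-z_3$.

For the pair $(y^{\rm r},y'^{\rm r})$ the right side of \eqref{Gdot} is holomorphic, so $B(y^{\rm r},y'^{\rm r})=0$. For $(y^{\rm r},y'^{\rm s})$, the function $N$ is holomorphic, and $N(0)\ne0$ because $z'\ne z_3$. For $i=1,2$,
\begin{gather*}
(J_{uu'}-J_{iu'})(z_i-z')=J_{uu'}(z_i-z')-(h_i-h')
\end{gather*}
is the value at $P_i$ of an affine function on the line $P_1P_2$. The term $i=3$ does not contribute to the residue. So \eqref{pf} gives
\begin{gather}\label{Bval}
B(y^{\rm r},y'^{\rm s})=2N(0)\,\gamma\,(z-z_3)\big(J_{uu'}(z-z')-(h-h')\big).
\end{gather}

\emph{Step 2: invariance of $B$.} Let $\Phi$ be in the holonomy group. By \eqref{Gdot}, the function $G\circ\Phi-G$ vanishes to second order on each of the invariant submanifolds $y=0$ and $y'=0$. Let $b(\Phi)$ be its biquadratic part at the base point, obtained by integrating \eqref{Gdot} along the linearized solutions. Then $b(\Phi_1\Phi_2)=b(\Phi_1)\circ\Phi_2+b(\Phi_2)$. The loop around the pole gives an element $\Phi_0$ that acts trivially on $E$ and $E'$, with $b(\Phi_0)=2\pi\mathrm iB$. By (M), some positive powers $\Phi_0^d$ and $\Phi^d$ commute. Hence $B\circ\Phi^d=B$.

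Choose for $\Phi$ the lift of a loop going twice around $e_p$ and $e_q$. Let $\lambda^{\pm1}$ and $\lambda'^{\pm1}$ be its eigenvalues on $E$ and $E'$. By \eqref{merge} and (d), none of the analytic functions $\lambda'\lambda^k$ of $e$, $k=0,\pm1$, is identically a root of unity. Choose $e$ where none of them is a root of unity. Invariance of $B$ then forces $B(y,y')=\theta(y)G'(y')$ for a quadratic form $\theta$. From $B(y^{\rm r},y'^{\rm r})=0$ we get $\theta(y^{\rm r})=0$. So \eqref{Bval} vanishes, as required.
\end{proof}

\subsection{Adding a spin to an exceptional coupling}

Fix two spins $i,j$. For any other spin $u$, let $q_u=(J_{ij},J_{iu},J_{ju})$, taken modulo $(1,1,1)$. From \eqref{exc}, if $\{i,j,u,v\}$ is exceptional, then
\begin{gather}\label{qq}
q_v=\tfrac12q_u,\qquad q_v=2q_u,\qquad\text{or}\qquad q_v=\sigma q_u
\end{gather}
for a transposition $\sigma$ of the entries. The first two cases are centre $v$ and centre $u$. The three transpositions are type~I, centre $i$ and centre $j$. In particular, all triples in an exceptional quadruple are scalene. An exceptional quadruple is not flat, since \eqref{exc} gives $\kappa=2$ or $\kappa=-\frac14$.

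It also follows that \emph{five spins contain at most two exceptional quadruples}. Indeed, three of them would share two spins $i,j$. A product of three of the maps \eqref{qq} would then fix a vector with distinct entries. Its scalar factor would have to be $1$, so it would contain one or three transpositions and be a transposition itself. This is impossible.

Let $U$ be a set of spins and $v\notin U$. We call $v$ a \emph{copy} of $i\in U$ if $J_{vm}=J_{im}$ for all $m\in U\setminus\{i\}$. We call $v$ \emph{uniform} if $J_{vm}$ is the same for all $m\in U$.

\begin{proposition}\label{add}
Assume {\rm(M)}, and let $U$ be an exceptional quadruple. Then every other spin $v$ is uniform or a copy of a spin in $U$.
\end{proposition}

\begin{proof}
Suppose not. By Proposition~\ref{four} and the preceding remark, $v$ forms a flat quadruple with at least three of the triples in $U$. So there is a spin $i\in U$ such that $v$ is flat with all triples containing $i$. We claim that, for any such $i$, there is $j\in U$ with
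\begin{gather}\label{mono}
J_{ij}=J_{iv}=J_{jv}.
\end{gather}
If all three triples $\{v,i,m\}$ were scalene, we could draw their triangles on a common side $P_vP_i$. Flatness of $\{v,i,m,m'\}$ would say that $P_mP_{m'}$ has slope $J_{mm'}$, and $U$ would be flat. So some $\{v,i,j\}$ is not scalene. Suppose exactly two of its couplings are equal. In each triangle of $U$ with side $ij$, the lines of slopes $J_{iv}$ and $J_{jv}$ through $P_i$ and $P_j$ are then distinct. They meet at $P_i$, at $P_j$ or at infinity, according to which two couplings agree. By flatness, $v$ is a copy of $i$, a copy of $j$, or uniform. This proves the claim.

Write $U=\{i,j,k,l\}$. Suppose for the moment that
\begin{gather}\label{side}
J_{vk}\notin\{J_{ij},J_{ik},J_{jk}\}.
\end{gather}
Then (a)--(c) of Lemma~\ref{five} hold for $(1,2,3,u,u')=(i,v,k,j,l)$. For $j$ this follows from \eqref{mono} and \eqref{side}. For $l$ it follows because $\{i,k,l\}$ is scalene and $J_{il}\ne J_{iv}$. The conclusion of the lemma would make $U$ flat. So we obtain a contradiction whenever \eqref{side} and (d) hold.

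\emph{Case 1: $\{v,j,k,l\}$ is flat.} The claim also applies to $k$. Since the triples of $U$ are scalene, it gives $J_{kl}=J_{kv}=J_{lv}$. As $v$ is not uniform, $J_{kl}\ne J_{ij}$. Thus \eqref{side} holds and $U$ is of type~II. By symmetry we may take its centre to be $l$. In the triangle $\{i,v,k\}$ we then have
\begin{gather*}
\mu_{iv}(j)^2=0,\qquad \mu_{iv}(l)^2=\frac{J_{ij}-J_{il}}{J_{ij}-J_{ik}}=\frac12,
\end{gather*}
so (d) holds.

\emph{Case 2: $\{v,j,k,l\}$ is exceptional.} The configuration is symmetric in $i,v$ and in $k,l$. An affine change of all couplings preserves flatness, the exceptional types and the numbers $\mu$. We may therefore compute with $J_{ij}=J_{iv}=J_{jv}=0$ and $J_{jk}=1$. Put $\xi=J_{jl}$ and $\eta=J_{kl}$. For $m=i$ and for $m=v$, the quadruple $\{m,j,k,l\}$ falls in one of the rows
\begin{gather*}
\begin{array}{l|l|l}
&\text{condition}&(J_{mk},J_{ml})\\ \hline
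\text{type I}&\eta=0&(\xi,\ 1)\\
\text{centre }j&\eta=\xi+1&(2-\eta,\ \eta-2)\\
\text{centre }m&\xi=-1&((\eta+1)/2,\ (\eta-1)/2)\\
\text{centre }l&\xi=1/2&(2\eta-1,\ \eta-1/2)\\
\text{centre }k&\xi=2&(\eta-1,\ 2\eta-2)
\end{array}
\end{gather*}
The two rows differ, because $v$ is not a copy of $i$. Exchanging $k$ and $l$ turns $\xi=2$ into $\xi=\frac12$. Up to exchanging $i$ and $v$, three possibilities remain.
\begin{itemize}
\item $(\xi,\eta)=(-1,0)$. Here $J_{ml}=-J_{mk}$. The quadruple $\{i,v,k,l\}$ has $\tau=\pm2J_{ik}J_{vk}(J_{ik}-J_{vk})\ne0$, although it is flat.
\item $(\xi,\eta)=(\frac12,0)$, with $(J_{ik},J_{il})=(\frac12,1)$ and $(J_{vk},J_{vl})=(-1,-\frac12)$. Here $\mu_{vk}(j)^2=\frac43$ and $\mu_{vk}(l)^2=\frac13$.
\item $(\xi,\eta)=(\frac12,\frac32)$, with $(J_{ik},J_{il})=(\frac12,-\frac12)$ and $(J_{vk},J_{vl})=(2,1)$. Here $\mu_{iv}(j)^2=0$ and $\mu_{iv}(l)^2=-\frac12$.
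\end{itemize}
The first is a contradiction, and in the other two \eqref{side} and (d) hold.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\emph{Property {\rm(M)} implies {\rm(iii)}.} Call a set $W$ of spins a \emph{cluster} if, for each $k\notin W$, the coupling $J_{ik}$ is the same for all $i\in W$. If $1<|W|<n$, then $J$ arises by substitution from two of its restrictions: one to $W$, and one to the complement of $W$ together with a single spin of $W$. Both have property (M). By induction we may assume that there is no such cluster and that $n\ge3$. We show that $J$ is then Gaudin or exceptional.

There is a scalene triple. Otherwise Gallai's theorem \cite{Gallai} applies: a complete graph, edge-coloured with no three-coloured triangle, has a partition into at least two clusters with at most two colours between them. Our clusters are single spins, so $J$ takes at most two values. The graph of either value and its complement are connected, since there are no nontrivial clusters. By Seinsche's theorem \cite{Seinsche}, such a graph contains an induced path on four vertices. These four spins have $\tau\ne0$ and are not exceptional, contradicting Proposition~\ref{four}.

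We shall find a Gaudin or exceptional subset $U$, with $|U|\ge3$, such that every other spin is either uniform or a copy of exactly one $i\in U$. Let $U_i$ consist of $i$ and its copies. We shall also prove that
\begin{gather}\label{cl}
J_{vv'}=J_{iv'}\qquad\text{for } v\in U_i,\quad v'\notin U_i .
\end{gather}
Then each $U_i$ is a cluster, and so is their union. This forces $U$ to contain all the spins. Note that \eqref{cl} holds by definition if $v$ or $v'$ lies in $U$.

Suppose first that there is an exceptional quadruple $U$, and apply Proposition~\ref{add}. The class of a spin $v'\notin U$ is determined by its couplings to the triple $U\setminus\{i\}$. Indeed, a copy of $i$ is not flat with this triple, a copy of $j\ne i$ has common point $P_j$, and a uniform spin has its common point at infinity. Replacing $i$ by a copy $v$ gives another exceptional quadruple, relative to which $v'$ must have the same class. This proves \eqref{cl}.

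Suppose now that all quadruples are flat. Let $U$ be a maximal set of spins whose couplings are the slopes between non-collinear points $P_i$ with distinct abscissae. For $v\notin U$, let $\ell_i(v)$ be the line through $P_i$ of slope $J_{iv}$. Any three of these lines with non-collinear base points are concurrent.

In fact all of them are concurrent. To see this, choose $\ell_1\ne\ell_2$, meeting at $O_v$. If $P_k\notin P_1P_2$, then $\ell_k$ passes through $O_v$. Fix such a $k$, with $\ell_k\ne\ell_1$, say. For any other $P_m\in P_1P_2$, the triple $1,k,m$ shows that $\ell_m$ passes through $O_v$ too. By maximality of $U$, the point $O_v$ is one of the $P_i$ or lies at infinity. So $v$ is a copy of exactly one $i$, or is uniform.

Suppose that \eqref{cl} fails for some $v,v'\notin U$. Apply \eqref{iso} to $\{m,i,v,v'\}$. It shows that every $m\in U\setminus\{i\}$ satisfies $J_{mi}=J_{iv}$ or $J_{mi}=J_{mv'}$. The points are not collinear, so the first equation fails for some $m$. Then $\ell_m(v')$ passes through $P_i$, and it is the line $P_iO_{v'}$. Choose $P_{m'}$ off this line. Flatness of $\{m,m',v,v'\}$ shows that the line through $P_i$ of slope $J_{vv'}$ passes through $O_{v'}$. It is therefore $\ell_i(v')$, a contradiction.

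\emph{Condition {\rm(iii)} implies {\rm(i)} and {\rm(ii)}.} For a Gaudin coupling, $H_J=\sum_ih_iG_i$, where $G_i=\sum_{j\ne i}p_i\cdot p_j/(z_i-z_j)$. Any $n-1$ of the $G_i$ form a complete family. They commute \cite{Gaudin}, and for $c_i=0$ they are the independent integrals attached to ellipsoidal coordinates on the sphere \cite{KM,Kuz}. Exceptional couplings are covered by Proposition~\ref{quartic}.

Under substitution of a cluster $W$, take the family of $W$ together with the outer family evaluated at the total spin of $W$. These are $(|W|-1)+(n-|W|)=n-1$ commuting elements, since the inner family commutes with that total spin. To check independence, choose the spins of $W$ so that the inner differentials are independent and the total spin is nonzero. Rotating $W$ rigidly and moving the other spins leaves the inner family constant. These motions sweep out a product of spheres on which the outer family is independent. So the union is a complete family.

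Adjoining one component of the total spin gives (ii). In the differential realization, the generators $s^2$, $s\partial_s+\frac12$ and $\partial_s^2-a/s^2$ have orders $0$, $1$, $2$. An invariant of degree $k$ has weight zero, so it becomes an operator of order at most $k$. Its symbol of order $k$ is its top-degree polynomial at $c_i=0$. Adjoining $\sum s_i^2$ gives (i), with the stated orders. \qed

\section{Some consequences of the classification}\label{s5}

\subsection{A commuting pair in ${\rm QR}(9)$}

On the three-sphere, Proposition~\ref{quartic} shows that
\begin{gather*}
I_1\big(Q^{(23)}+Q^{(14)}\big)+I_2\big(Q^{(13)}+Q^{(24)}\big)+I_3\big(Q^{(12)}+Q^{(34)}\big)
\end{gather*}
commutes with a fourth-order symmetry whose classical form is \eqref{F}, for distinct $I_i$ and all $a_i$. The cubic $\tau$ vanishes on Gaudin couplings and their limits, but not here. So this pair does not come from a coupling scheme or from ellipsoidal coordinates.

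\subsection{Heisenberg chains and spin graphs}

\begin{corollary}
Suppose that the graph of nonzero couplings contains an induced path on four vertices. Then $H_J$ is not Liouville integrable by rational functions, for any spin lengths. This applies to open nearest-neighbour chains with $n\ge4$ and to closed chains with $n\ge5$. If all $J_{ij}\in\{0,1\}$, then $H_J$ is integrable in this sense exactly when there is no such path.
\end{corollary}

\begin{proof}
For the path $1,2,3,4$ we have $\tau=\pm J_{12}J_{23}J_{34}\ne0$, and $\{1,3,4\}$ is not scalene. So Proposition~\ref{four} rules out (M). Conversely, by Seinsche's theorem, a graph with no such path is built by substitution from two-spin couplings.
\end{proof}

Thus the list of \cite{SS} remains complete when integrals of any degree are allowed.

\subsection{The Euler equations on $\mathfrak{so}(n)$}

\begin{corollary}
Let $n\ge5$ and let the $J_{ij}$ be pairwise distinct. If \eqref{euler} is Liouville integrable by rational functions on the whole of $\mathfrak{so}(n)$, then $J$ satisfies Manakov's condition \eqref{gaudin}.
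\end{corollary}

\begin{proof}
Apply Lemma~\ref{hol} on $\mathfrak{so}(n)$ and restrict the holonomy to the invariant submanifold $\cC_n$. This gives (M), so $J\in\cJ$. Distinct couplings admit no nontrivial cluster, so $J$ is Gaudin.
\end{proof}

\section{Conclusions}\label{s6}

We have determined all linear combinations of the intermediate Casimir operators of $\su$ that admit a complete commuting family. Beyond the coupling schemes and the Gaudin models there is one further building block, whose two types differ only in which of five spins plays the role of the total spin. The answer does not depend on the parameters of the representations.

The theorem concerns rational integrals, and differential operators with independent symbols. It does not address accidental integrability in a fixed finite-dimensional representation, such as that of the spin-$\frac12$ chain, or integrals that are only real analytic. We have also not determined how many integrals survive when $J\notin\cJ$.

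Two further questions seem natural. The first is to diagonalize the exceptional pair and to identify its overlaps with the coupled bases. The second is whether this pair has a $q$-analogue in the rank two Askey--Wilson algebra.

\end{document}
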